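\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mi}{M^{\rm int}}
\newcommand{\Obs}{{\mathcal O}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Inverse problem for the wave equation with disjoint sources and observations
in the presence of trapped rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a compact Riemannian manifold from waves that are
generated on an open subset $\Gamma_1$ of the boundary and observed on a distant
open subset $\Gamma_2$. Uniqueness is known to fail in general, and to hold under
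global conditions such as exact controllability from $\Gamma_1$. We show that the
obstruction to uniqueness is localized: it has to lie between the two sets.
Two manifolds with the same data are isometric if, in both, almost every ray that
passes near the shortest paths from a source point to an observation point meets
$\Gamma_1$. Nothing is assumed about the other rays. More generally, uniqueness can
fail only if a positive proportion of the eigenfunctions are exponentially small
on $\Gamma_1$ and carry mass near such a path. Among manifolds with strictly convex
boundary, a manifold is determined by its data and the metric of $\Gamma_2$ unless
the rays missing $\Gamma_1$ separate $\Gamma_1$ from $\Gamma_2$. An example shows that
an arbitrarily thin wall of trapped rays can destroy uniqueness.
\end{abstract}

\section{Introduction and main results}

Let $(M,g)$ be a smooth, compact and connected Riemannian manifold of dimension
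$n\ge2$ with nonempty boundary. We write $d$ for its distance function, $\nu$ for the
exterior unit normal, and $A$ for the operator $-\Delta_g$ with the Dirichlet
boundary condition. Let $v=v^f$ solve
\[
\p_t^2v-\Delta_g v=0\ \text{ in } M\times(0,\infty),\qquad
v|_{\p M\times(0,\infty)}=f,\qquad v|_{t=0}=\p_tv|_{t=0}=0 .
\]
Given nonempty open sets $\Gamma_1,\Gamma_2\subset\p M$ with disjoint closures, the
measurements are described by the restricted Dirichlet-to-Neumann operator
\[
\Lambda_{\Gamma_1,\Gamma_2}f:=\p_\nu v^f|_{\Gamma_2\times(0,\infty)},
\qquad f\in C_0^\infty(\Gamma_1\times(0,\infty)).
\]

Objects attached to a second manifold $(M',g')$ of the same kind are marked with a
prime. We say that $M$ and $M'$ have \emph{the same data} if a neighborhood of
$\overline\Gamma_1\cup\overline\Gamma_2$ in $\p M$ is identified by a diffeomorphism with
an open subset of $\p M'$, and
$\Lambda_{\Gamma_1,\Gamma_2}=\Lambda'_{\Gamma_1,\Gamma_2}$. We call them \emph{equivalent} if
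there is an isometry $M\to M'$ that is the identity on $\Gamma_1\cup\Gamma_2$.

Lassas and Oksanen showed in \cite{LO10} that the data determine the manifold if
the two sets are allowed to touch. For separated sets they proved uniqueness in
\cite{LO14}, assuming that both manifolds satisfy the Hassell--Tao condition
\begin{equation}\label{eq:HT}
\lambda\norm{\phi}_{L^2(M)}^2\le C\norm{\p_\nu\phi}_{L^2(\Gamma_1)}^2
\quad\text{whenever } A\phi=\lambda\phi ,
\end{equation}
which follows from exact controllability from $\Gamma_1$. Some hypothesis is needed,
see \cite{Y} and Example \ref{ex:wall} below. However, (\ref{eq:HT}) is global. It
fails as soon as a sequence of eigenfunctions is trapped away from $\Gamma_1$,
wherever in the manifold this happens. In this paper we show that trapping matters
only if it occurs between the sources and the observations.

A unit vector at an interior point is called \emph{visible} if the geodesic through
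it, followed forward or backward and reflected at $\p M$, hits $\Gamma_1$ transversally
after finitely many transversal reflections. We fix points $x_1\in\Gamma_1$ and
$x_2\in\Gamma_2$ and consider the following condition.
\begin{itemize}
\item[(A)] The union of the shortest paths from $x_1$ to $x_2$ has a neighborhood
over which almost every unit vector is visible.
\end{itemize}

\begin{theorem}\label{thm:rays}
If $M$ and $M'$ have the same data and both satisfy {\rm(A)}, then they are equivalent.
\end{theorem}

The conclusion concerns the whole manifold, including the regions where rays are
trapped. There is no assumption on the size of $\Gamma_1$ and $\Gamma_2$, on the shape of
the boundary, or on the time that the rays need to reach $\Gamma_1$.

Theorem \ref{thm:rays} follows from a more general spectral result. Choose an
orthonormal basis of real eigenfunctions, $A\phi_k=\lambda_k\phi_k$, such that the traces
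$\p_\nu\phi_k$ belonging to one eigenvalue are orthogonal in $L^2(\Gamma_1)$. Put
$\sigma_k:=\norm{\p_\nu\phi_k}_{L^2(\Gamma_1)}$ and, for $U\subset M$ open and $\eps,\mu>0$,
\begin{equation}\label{eq:N}
N(U,\eps,\mu):=\sum_{\lambda_k\le\mu^2,\ \sigma_k\le e^{-\eps\mu}}\norm{\phi_k}_{L^2(U)}^2 .
\end{equation}
Without the restriction on $\sigma_k$ the sum would be of order $\mu^n$. We say that $U$
is \emph{exposed} if
\[
\liminf_{\mu\to\infty}\mu^{-n}N(U,\eps,\mu)=0\quad\text{for every }\eps>0,
\]
and that a point of $M$ is exposed if it has an exposed neighborhood.

\begin{theorem}\label{thm:spectral}
Suppose that $M$ and $M'$ have the same data and that, in both manifolds, all points
on the shortest paths from $x_1$ to $x_2$ are exposed. Then $M$ and $M'$ are equivalent.
\end{theorem}

Under (\ref{eq:HT}) the sum (\ref{eq:N}) is empty for large $\mu$. Theorem
\ref{thm:spectral} weakens (\ref{eq:HT}) in three ways. Only exponentially small traces
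count, a set of eigenfunctions of density zero may be disregarded, and so may all the
eigenfunctions that live away from the paths.

Suppose next that $\p M$ is strictly convex. By a \emph{ray} we then mean a complete
geodesic with transversal reflections at $\p M$, or a complete geodesic of $\p M$. In
this case the shortest path can be replaced by any path, and the condition on rays is
needed for only one of the manifolds.

\begin{theorem}\label{thm:convex}
Let $M$ and $M'$ have strictly convex boundaries, the same data, and the same induced
metric on $\Gamma_2$. Let $K\subset M$ be the union of the rays of $M$ that never meet
$\Gamma_1$. If a point of $\Gamma_2$ can be joined to $\Gamma_1$ by a path in $M\setminus K$,
then $M$ and $M'$ are equivalent.
\end{theorem}

The geometric control condition of Bardos, Lebeau and Rauch \cite{BLR} says that $K$
is empty. By Theorem \ref{thm:convex} it is enough that $K$ does not separate the
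sources from the observations.

Theorem \ref{thm:rays} is sharp in two respects. It becomes false if an arbitrarily
short piece of the shortest path is exempted from (A), and also if the null set in
(A) is replaced by a set of arbitrarily small measure, see Example \ref{ex:wall}.
We do not classify the pairs for which uniqueness fails. Unlike \cite{LO10}, we do not
include a potential, and we use only measurements on an infinite time interval.

Let us describe the proofs. The data define a map $T$ from the eigenfunctions of $M$
to those of $M'$ that preserves the observations on $\Gamma_2$. The task is to show that
$T$ is unitary, although a priori it may be exponentially large on the eigenfunctions
counted in (\ref{eq:N}). In Lemma \ref{lem:inclusion} we construct a function that is
orthogonal to all of these and whose restriction to an exposed set $U$ is supported in
a prescribed small ball. The few bad eigenfunctions that live in $U$ are avoided by
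counting dimensions, and the others, however many, are cancelled by changing the function
outside $U$. Applying unique continuation to this function, first in $M'$ and then in $M$,
we compare small domains of influence in the two manifolds. This lets us continue a local
isometry from $\Gamma_2$ along a path. When it reaches $\Gamma_1$, it follows that $T$ is unitary.

We close the introduction with some references to earlier work. For coinciding sets
the problem was solved by the boundary control method of Belishev \cite{Be} in
\cite{BeKu,KaKu}, using Tataru's unique continuation theorem \cite{Ta}; see \cite{KKL}.
Our starting point is the spectral description of disjoint data in \cite{LO10}. From
\cite{LO14}, the closest earlier work, we take the idea of recovering distances from
inclusions between domains of influence, and of enlarging the known region in small
steps. We rely on the quantitative form of Tataru's theorem due to Laurent and
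L\'eautaud \cite{LL}; see also \cite{BKL}.

The analogue of \cite{LO14} for interior sources was proved by Lassas, Nursultanov,
Oksanen and Ylinen \cite{LNOY}, under a uniform lower bound for all eigenfunctions on
the source set. Recently Ylinen \cite{Y} found a sharp spectral threshold for uniqueness
with disjoint data, and constructed non-isometric manifolds with the same data in every
dimension $n\ge2$. Lower order terms are studied in \cite{KKLO,LLSSZ}. For elliptic
equations with disjoint data, see \cite{IUY} for uniqueness and \cite{DKN} for
counterexamples.

\section{Spectral analysis of the data}

In Sections 2--5 the manifolds $M$ and $M'$ have the same data.

For an eigenvalue $\lambda$ of $A$, let $E_\lambda$ be the eigenspace, and define
$J_\lambda:L^2(\Gamma_1)\to E_\lambda$ by
\[
(J_\lambda f,\phi)_{L^2(M)}=(f,\p_\nu\phi)_{L^2(\Gamma_1)},\qquad\phi\in E_\lambda .
\]
By elliptic unique continuation, $\phi\mapsto\p_\nu\phi|_\Gamma$ is injective on $E_\lambda$ for
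any nonempty open $\Gamma\subset\p M$. Hence $J_\lambda C_0^\infty(\Gamma)=E_\lambda$ if
$\Gamma\subset\Gamma_1$.

By \cite[Section 2]{LO10}, the poles and residues of the Fourier transform of
$\Lambda_{\Gamma_1,\Gamma_2}$ determine the eigenvalues and the maps
$f\mapsto\p_\nu J_\lambda f|_{\Gamma_2}$. The range of this map is $\p_\nu E_\lambda|_{\Gamma_2}$. Thus $A$
and $A'$ have the same eigenvalues, and there are linear isomorphisms
$T:E_\lambda\to E'_\lambda$ such that
\begin{equation}\label{eq:T}
\p_\nu T\phi=\p_\nu\phi\ \text{ on }\Gamma_2,\qquad TJ_\lambda=J'_\lambda .
\end{equation}
We extend $T$ linearly to finite sums of eigenfunctions. It intertwines functions of $A$
with the same functions of $A'$. Exchanging $M$ and $M'$ replaces $T$ by $T^{-1}$, so the
lemmas below hold also with the roles of the manifolds reversed.

By the choice of the basis, $J_{\lambda_k}(\p_\nu\phi_k|_{\Gamma_1})=\sigma_k^2\phi_k$. The trace
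theorem gives $\norm{J'_\lambda}\le C\lambda$, and so (\ref{eq:T}) implies
\begin{equation}\label{eq:Tbound}
\norm{T\phi_k}_{L^2(M')}\le C\lambda_k/\sigma_k .
\end{equation}

Let $\Omega$ be the set of points of the interior $\Mi$ near which there is a local isometry
$F$ into $M'$ satisfying
\begin{equation}\label{eq:F}
(T\phi)\circ F=\phi\quad\text{for all eigenfunctions }\phi .
\end{equation}
Every function in $C_0^\infty(\Mi)$ is a uniform limit of finite sums of eigenfunctions, and
likewise in $M'$. Hence the eigenfunctions separate each interior point from all other
points, and (\ref{eq:F}) determines $F(x)$ from $x$ and $x$ from $F(x)$. The local maps
therefore form a single injective local isometry $F:\Omega\to M'$. At this stage the open
set $\Omega$ might be empty.

For $\Sigma\subset M$ and $r>0$ we use the open domain of influence
\[
M(\Sigma,r):=\{x\in M: d(x,\Sigma)<r\}.
\]

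\begin{lemma}\label{lem:distances}
For $f\in C_0^\infty(\Gamma_1\times(0,\infty))$ and $x\in\Omega$ we have $v'^f(F(x),t)=v^f(x,t)$.
Moreover,
\[
d'(F(x),z)=d(x,z),\qquad d'(y,z)=d(y,z),\qquad x\in\Omega,\ y\in\Gamma_2,\ z\in\Gamma_1 .
\]
\end{lemma}

\begin{proof}
The projection of $v^f(t)$ on $E_\lambda$ is
$-\int_0^t\lambda^{-1/2}\sin(\sqrt\lambda(t-s))J_\lambda f(s)\,ds$. So the first claim follows from
(\ref{eq:T}) and (\ref{eq:F}).

Let $\Sigma\subset\Gamma_1$ be open, and let $f$ run through $C_0^\infty(\Sigma\times(0,\infty))$. The
functions $v^f(t)$ form a dense subspace of $L^2(M(\Sigma,t))$, see \cite[Theorem 3.10]{KKL}.
Thus an open set $V\subset\Mi$ satisfies $d(V,\Sigma)\ge t$ if and only if all $v^f$ vanish on
$V\times(0,t)$.

Similarly, an open set $V\subset\Gamma_2$ satisfies $d(V,\Sigma)\ge t$ if and only if all
$\p_\nu v^f$ vanish on $V\times(0,t)$. One implication is finite speed of propagation. For the
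other, extend $v^f$ by zero to negative times. Tataru's theorem gives $v^f(x,s)=0$ for
$s<t-d(x,V)$, whence $d(x,\Sigma)\ge t-d(x,V)$ for all $x$. Shrinking $V$ and $\Sigma$ to points
proves the lemma.
\end{proof}

\section{Comparison of domains of influence}

In this section $\mu$ tends to infinity along a sequence, and $u$ denotes a family of
functions indexed by $\mu$. We call $u$ \emph{moderate} if it is a combination of the
eigenfunctions with $\lambda_k\le\mu^2$, and $\norm{u}_{L^2(M)}\le e^{o(\mu)}$. A family is
\emph{negligible} in a relatively open set if its $L^2$ norm on each compact subset is
$O(e^{-c\mu})$, where $c>0$ may depend on the subset. If $u$ is moderate, then each $C^j$ norm
of $\cos(t\sqrt A)u$ is at most $e^{o(\mu)}$. By interpolation, where this wave or its Neumann
trace is negligible, so are its derivatives.

We will use the frequency filters
\[
\Theta_\delta:=\hat k_\delta(\sqrt A)=\int_\R k_\delta(t)\cos(t\sqrt A)\,dt,\qquad
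k_\delta(t):=\frac{\sin(\delta\mu t)}{\pi t}\,e^{-\mu t^2},\qquad\delta>0 .
\]
The Fourier transform $\hat k_\delta$ is the convolution of the indicator function of
$[-\delta\mu,\delta\mu]$ with $(4\pi\mu)^{-1/2}e^{-\tau^2/(4\mu)}$. Hence $0\le\hat k_\delta\le1$ and
\begin{equation}\label{eq:filter}
1-\hat k_\delta(\tau)=O(e^{-c\mu})\ \text{ for }|\tau|\le\delta\mu/2,\qquad
\hat k_\delta(\tau)\le e^{-\tau^2/(16\mu)}\ \text{ for }|\tau|\ge2\delta\mu .
\end{equation}
The kernel $k_\delta$ is exponentially small in $L^1$ outside any neighborhood of $t=0$. Together
with finite speed of propagation this gives the following locality property.
\begin{itemize}
\item[(L)] If $\norm{u}_{L^2(M)}\le e^{o(\mu)}$ and $u$ is negligible in an open subset of $M$,
then so is $\Theta_\delta u$.
\end{itemize}

For $\Sigma$ open in $\Mi$, let $\Obs_\Sigma u$ be the restriction of $\cos(t\sqrt A)u$ to
$\Sigma\times\R$. For $\Sigma$ open in $\p M$, let it be the restriction of $\p_\nu\cos(t\sqrt A)u$.

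\begin{lemma}\label{lem:uc}
Let $u$ be moderate, let $\Sigma$ be open in $\Mi$ or in $\p M$, and let $r>0$.
\begin{itemize}
\item[(i)] If $u$ is negligible in $M(\Sigma,r)$, then $\Obs_\Sigma u$ is negligible in
$\Sigma\times(-r,r)$.
\item[(ii)] Suppose that $\Obs_\Sigma u$ is negligible in $\Sigma\times(-r,r)$, and let
$z\in M(\Sigma,r)$ belong to $\Mi\cup\Sigma$. Then $z$ has a neighborhood in $M$ in which
$\Theta_\delta u$ is negligible for all small $\delta>0$.
\end{itemize}
\end{lemma}

Part (i) holds because, by finite speed of propagation, $\cos(t\sqrt A)u$ is negligible in the
set $\{d(x,\Sigma)+|t|<r\}$. Part (ii) is a consequence of \cite{LL}, and we derive it in the
appendix.

We call $\Sigma$ a \emph{common set} if it is an open subset of $\Gamma_2$, or an open subset of $M$
with $\overline\Sigma\subset\Omega$. In the latter case we identify $\overline\Sigma$ with
$F(\overline\Sigma)$. By (\ref{eq:T}) and (\ref{eq:F}), for a common set and a finite sum $u$ of
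eigenfunctions,
\begin{equation}\label{eq:obs}
\Obs'_\Sigma Tu=\Obs_\Sigma u .
\end{equation}
The next lemma is the main step of the paper.

\begin{lemma}\label{lem:inclusion}
For $j=0,1,2$, let $\Sigma_j$ be a common set, $r_j>0$, $B_j:=M(\Sigma_j,r_j)$ and
$B'_j:=M'(\Sigma_j,r_j)$. Suppose that $B_0\cup B_1\cup B_2$ is contained in an exposed open set
$U\subset M$, and that
\begin{equation}\label{eq:incl}
\overline{B'_0}\subset B'_1\cup B'_2,\qquad \overline{B'_0}\cap\p M'\subset\Sigma_1 .
\end{equation}
Then $B_0\subset\overline{B_1\cup B_2}$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a small ball $O$ with
$\overline O\subset(B_0\cap\Mi)\setminus\overline{B_1\cup B_2}$.

As $U$ is exposed, there are sequences $\mu\to\infty$ and $\eps\to0$ along which
$N(U,\eps,\mu)=o(\mu^n)$. Let $\Pi$ be the orthogonal projection onto the span of the
eigenfunctions occurring in (\ref{eq:N}). If $u$ is a combination of eigenfunctions with
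$\lambda_k\le\mu^2$ and $\Pi u=0$, then (\ref{eq:Tbound}) and Weyl's law give
\begin{equation}\label{eq:good}
\norm{Tu}_{L^2(M')}\le C\mu^{2+n/2}e^{\eps\mu}\norm u_{L^2(M)}=e^{o(\mu)}\norm u_{L^2(M)} .
\end{equation}

We first construct a function annihilated by $\Pi$. The operator $S:=\Pi1_U\Pi$ satisfies
$0\le S\le1$ and $\tr S=N(U,\eps,\mu)$. Hence the span $X$ of its eigenvectors with eigenvalue
larger than $1/2$ has dimension $m=o(\mu^n)$. In the span of the first $m+1$ Dirichlet
eigenfunctions of the ball $O$, extended by zero, there is a function $w$ with
\[
w\perp X,\qquad\norm w_{L^2(O)}=1,\qquad\norm{\nabla w}_{L^2(O)}\le C(m+1)^{1/n}=o(\mu).
\]
By (\ref{eq:filter}), for each fixed $\delta>0$,
\begin{equation}\label{eq:low}
\norm{\Theta_\delta w-w}_{L^2(M)}\le O(e^{-c\mu})+\frac2{\delta\mu}\norm{\nabla w}_{L^2(O)}\to0 .
\end{equation}
The function $\Pi w$ lies in the orthogonal complement of $X$ in the range of $\Pi$. This space is
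invariant under $S$, and $1-S\ge1/2$ on it. Thus we may define
\[
b:=(1-S)^{-1}\Pi w,\qquad h:=-1_{M\setminus U}\,b .
\]
Then $\norm h_{L^2(M)}\le2$, $h=0$ in $U$, and $\Pi(w+h)=\Pi w-(1-S)b=0$. Put
\[
u:=1_{[0,\mu]}(\sqrt A)\,\Theta_{1/4}(w+h).
\]
Since $\Pi$ commutes with functions of $A$, we have $\Pi u=0$. By (\ref{eq:good}), both $u$ and
$Tu$ are moderate. By (\ref{eq:filter}), $u-\Theta_{1/4}(w+h)$ is negligible in $M$. As $w+h$
vanishes in $B_1\cup B_2$, property (L) shows that $u$ is negligible there.

Next we pass to $M'$. By Lemma \ref{lem:uc}(i) and (\ref{eq:obs}), $\Obs'_{\Sigma_j}Tu$ is negligible
in $\Sigma_j\times(-r_j,r_j)$ for $j=1,2$. In view of (\ref{eq:incl}), Lemma \ref{lem:uc}(ii) applies
at each point of the compact set $\overline{B'_0}$. So there is $\delta>0$ such that
$\Theta'_\delta Tu=T\Theta_\delta u$ is negligible in $B'_0$.

Finally we return to $M$. By Lemma \ref{lem:uc}(i) in $M'$ and (\ref{eq:obs}),
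$\Obs_{\Sigma_0}\Theta_\delta u$ is negligible in $\Sigma_0\times(-r_0,r_0)$. Lemma \ref{lem:uc}(ii) in $M$
gives $\delta_1>0$ such that $\Theta_{\delta_1}\Theta_\delta u\to0$ in $L^2(O)$. With
$\Theta:=\Theta_{\delta_1}\Theta_\delta\Theta_{1/4}$ this means that
\[
\Theta w+\Theta h\to0\quad\text{in }L^2(O).
\]
But $\Theta h\to0$ in $L^2(O)$ by (L), and $\Theta w-w\to0$ by (\ref{eq:low}). This contradicts
$\norm w_{L^2(O)}=1$.
\end{proof}

\section{Inverse problem with a local spectral condition}

Here we prove Theorem \ref{thm:spectral}. The passage from inclusions to distances in the
next lemma follows \cite{LO14}.

Let $\Sigma$ be a common set. If $\Sigma\subset\Gamma_2$, let $Z$ be an open subset of $\Sigma$. Otherwise
let $Z$ be an open part of the boundary of $\Sigma$ near which $\Sigma$ is a smooth domain. For
$y\in Z$, let $\gamma_y$ and $\gamma'_y$ be the unit speed geodesics of $M$ and $M'$ that leave
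$\overline\Sigma$ at $y$ orthogonally to $Z$.

\begin{lemma}\label{lem:collar}
Suppose that $\rho>0$ and that the following conditions hold in both manifolds.
\begin{itemize}
\item[(B1)] For $y\in Z$ and $0<s<\rho$, the point $\gamma_y(s)$ is interior and
$d(\gamma_y(s),\Sigma)=s$.
\item[(B2)] $M(Z,\rho)\cap\p M\subset\Sigma$.
\item[(B3)] $M(\Sigma,2\rho)$ is contained in an exposed open set.
\end{itemize}
Then $\gamma_y(s)\in\Omega$ and $F(\gamma_y(s))=\gamma'_y(s)$ for $y\in Z$ and $0<s<\rho$.
\end{lemma}

\begin{proof}
Write $x=\gamma_y(s)$ and $x'=\gamma'_y(s)$. Let $z\in Z$ be at distance less than $\rho$ from $y$ in
both manifolds. We claim that
\begin{equation}\label{eq:dist}
d(x,z)=d'(x',z).
\end{equation}
Let $d'(x',z)<t<2\rho$, and let $\Sigma_2$ be the intersection of $\Sigma$ with a neighborhood of $z$.
Then $x'\in M'(\Sigma_2,t)$. For small $\eta>0$,
\begin{equation}\label{eq:cap}
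\{p\in M':d'(p,y)\le s+2\eta\}\subset M'(\Sigma,s-\eta)\cup M'(\Sigma_2,t).
\end{equation}
Indeed, otherwise we obtain in the limit $\eta\to0$ a point $p\notin M'(\Sigma_2,t)$ with
$d'(p,y)\le s\le d'(p,\Sigma)$. A shortest path from $y$ to $p$ then realizes the distance from
$\overline\Sigma$ to $p$. It starts orthogonally to $Z$, so it coincides with $\gamma'_y$, and $p=x'$.
This is a contradiction.

Take $\Sigma_0:=\{p\in\Sigma:d'(p,y)<\eta\}$, $\Sigma_1:=\Sigma$ and $(r_0,r_1,r_2):=(s+\eta,s-\eta,t)$.
For small $\eta$ the hypotheses of Lemma \ref{lem:inclusion} follow from (\ref{eq:cap}), (B2) and
(B3). We have $x\in B_0$, and $x\notin\overline{B_1}$ by (B1). Thus $d(x,\Sigma_2)\le t$. Shrinking
$\Sigma_2$ to $z$ and decreasing $t$, we get $d(x,z)\le d'(x',z)$. By symmetry (\ref{eq:dist}) holds.

By (B1) the normal geodesics remain minimizing beyond each $s<\rho$. Hence $(y,s)\in Z\times(0,\rho)$
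are coordinates in both manifolds, and $\Phi(\gamma_y(s)):=\gamma'_y(s)$ is a diffeomorphism
between the two collars. For the same reason, the functions $d(\cdot,z)$ with $z\in Z$ close to $y$ are
smooth near $x$, and their differentials at $x$ fill an open subset of the unit sphere of $T_x^*M$.
By (\ref{eq:dist}) these differentials have unit length also for $\Phi^*g'$. A quadratic form is
determined by its values on an open cone, so $\Phi^*g'=g$.

If $\phi$ is an eigenfunction, then $\phi$ and $(T\phi)\circ\Phi$ solve the same elliptic equation in
the collar. They have the same Cauchy data on $Z$ by (\ref{eq:T}) or (\ref{eq:F}). By unique
continuation they coincide.
\end{proof}

The following theorem says that the continuation of $F$ can be stopped only at a point that
fails to be exposed in one of the manifolds.

\begin{theorem}\label{thm:wall}
Let $M$ and $M'$ have the same data.
\begin{itemize}
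\item[(i)] If $p\in\Gamma_2$ is exposed in both manifolds, then $\Omega$ contains all interior points near
$p$, and $F(x)\to p$ as $x\to p$.
\item[(ii)] Let $q_j\in\Omega$, $q_j\to p\in\Mi$ and $F(q_j)\to p'$. If $p$ and $p'$ are exposed, then
$p\in\Omega$.
\item[(iii)] If $p\in\Gamma_1\cap\overline\Omega$ is exposed in both manifolds, then $M$ and $M'$ are
equivalent.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\Sigma$ be a small neighborhood of $p$ in $\Gamma_2$, and let $Z$ be a neighborhood of $p$ with
$\overline Z\subset\Sigma$. Lemma \ref{lem:collar} applies for small $\rho$.

(ii) There is an eigenfunction with $\phi(p)\ne0$. Since $T\phi(p')=\phi(p)$, the point $p'$ is interior.
Choose $\rho$ so small that the balls of radius $4\rho$ around $p$ and $p'$ are exposed, lie in the
interiors, and have the injectivity radius larger than $4\rho$ at all their points. Fix $j$ with
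$d(q_j,p)<\rho$ and $d'(F(q_j),p')<\rho$. Let $\Sigma$ be a ball around $q_j$ of radius less than $\rho$
such that $\overline\Sigma\subset\Omega$, and let $Z$ be its boundary. Then $F(\Sigma)$ is the ball of the same
radius around $F(q_j)$, and (B1)--(B3) hold. Hence $\Omega$ contains the ball of radius $\rho$ around
$q_j$, and in particular $p$.

(iii) Take $q\in\Omega$ close to $p$. By Lemma \ref{lem:distances}, $F(q)$ is equally close to $p$ in
$M'$. Near $p$, the distances $r$ and $r'$ to the boundaries are the distances to $\Gamma_1$. Thus the
same lemma gives $r'\circ F=r$ near $q$. Put $\rho:=r(q)$, and let $\Sigma$ and $Z$ be the parts of a
small ball around $q$ where $r>\rho$ and $r=\rho$, respectively. The geodesics $\gamma_y$ and $\gamma'_y$
run along boundary normals and reach the boundary at $s=\rho$. So (B1) and (B2) hold, and (B3) holds if
$q$ is close enough to $p$.

By Lemma \ref{lem:collar}, $\Omega$ contains a set $\Gamma\times(0,\rho)$ in boundary normal coordinates,
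where $\Gamma\subset\Gamma_1$ is open and nonempty. By Lemma \ref{lem:distances}, the point $F(z,s)$ is at
distance $s$ both from $z$ and from $\p M'$. Hence $F$ is the identity in boundary normal coordinates.
Consequently, the surface measures agree on $\Gamma$, and $\p_\nu T\phi=\p_\nu\phi$ there. For
$f\in C_0^\infty(\Gamma)$ and $\phi\in E_\lambda$ we get
\[
(TJ_\lambda f,T\phi)=(J'_\lambda f,T\phi)=(f,\p_\nu T\phi)_{L^2(\Gamma)}
=(f,\p_\nu\phi)_{L^2(\Gamma)}=(J_\lambda f,\phi).
\]
As $J_\lambda C_0^\infty(\Gamma)=E_\lambda$, the map $T$ is unitary.

Thus $(T\phi_k)$ is an orthonormal basis of eigenfunctions, and the manifolds have the same boundary
spectral data $(\lambda_k,\p_\nu\phi_k|_{\Gamma_2})$. By \cite{KaKu}, see also \cite[Section 4.4]{KKL}, this
implies that there is an isometry $\Phi:M\to M'$ that is the identity on $\Gamma_2$. The eigenfunctions
$(T\phi)\circ\Phi$ and $\phi$ have the same Neumann trace on $\Gamma_2$, so they are equal. Hence
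$\Omega=\Mi$ and $F=\Phi$, and Lemma \ref{lem:distances} shows that $\Phi$ is the identity on $\Gamma_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
By Lemma \ref{lem:distances}, $d(x_1,x_2)=d'(x_1,x_2)=:d_0$. The exposed points form an open set. By
compactness there is $\eta>0$ such that every $x\in M$ with
\begin{equation}\label{eq:lens}
d(x,x_1)+d(x,x_2)<d_0+\eta
\end{equation}
is exposed, and likewise in $M'$. Choose a unit speed path $\alpha:[0,\ell]\to M$ from $x_2$ to $x_1$,
with $\ell<d_0+\eta$, that meets the boundary only at its endpoints. All its points are exposed. Let
\[
s_0:=\sup\{s\le\ell:\alpha((0,s))\subset\Omega\}.
\]
By Theorem \ref{thm:wall}(i), $s_0>0$ and $F\circ\alpha$ is a unit speed path starting from $x_2$. Its
limit $p'$ at $s_0$ satisfies
\[
d'(p',x_2)\le s_0,\qquad d'(p',x_1)=d(\alpha(s_0),x_1)\le\ell-s_0 ,
\]
by Lemma \ref{lem:distances}. So $p'$ satisfies (\ref{eq:lens}) in $M'$, and is exposed. If $s_0<\ell$,
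then $\alpha(s_0)\in\Omega$ by Theorem \ref{thm:wall}(ii), contrary to the definition of $s_0$. Hence
$x_1\in\overline\Omega$, and Theorem \ref{thm:wall}(iii) applies.
\end{proof}

\section{Inverse problem with trapped rays}

We now turn to Theorems \ref{thm:rays} and \ref{thm:convex}. The former is an immediate
consequence of Theorem \ref{thm:spectral} and the next lemma.

\begin{lemma}\label{lem:ae}
If almost every unit vector over an open set $U\subset M$ is visible, then $U$ is exposed.
\end{lemma}

\begin{proof}
We identify vectors and covectors. The visible vectors form an open set. Let $P$ be a classical
pseudodifferential operator of order zero, with principal symbol $a$, whose kernel is compactly supported
in $\Mi\times\Mi$. We use two standard facts, see \cite{GL} and, for the second, also \cite{BLR}. The first
is the local Weyl law
\begin{equation}\label{eq:weyl}
\lim_{\mu\to\infty}\mu^{-n}\sum_{\lambda_k\le\mu^2}\norm{P\phi_k}^2_{L^2(M)}=c_n\int_{S^*M}|a|^2 .
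\end{equation}
The second concerns a sequence of normalized eigenfunctions with $\lambda_k^{-1/2}\sigma_k\to0$. Any of its
defect measures vanishes near the geodesics that hit $\Gamma_1$ transversally, and is invariant under the
geodesic flow and under transversal reflections. It therefore vanishes on the visible set. In particular,
if $a$ is supported in the visible set, then $\norm{P\phi_k}\to0$ as $k\to\infty$ in
$I:=\{k:\sigma_k\le1\}$.

Let $\eta>0$. Choose $\chi\in C_0^\infty(U\cap\Mi)$ with $0\le\chi\le1$ and $\int_U(1-\chi^2)<\eta$. By
hypothesis we can write $\chi=P+P_1$, where the symbol of $P$ is supported in the visible set, and that of
$P_1$ has squared $L^2$ norm less than $\eta$. All the indices in (\ref{eq:N}) belong to $I$. Using the
uniform bound $\sum_{\lambda_k\le\mu^2}\phi_k(x)^2\le C\mu^n$, we obtain
\[
N(U,\eps,\mu)\le C\eta\mu^n+2\sum_{k\in I,\ \lambda_k\le\mu^2}\norm{P\phi_k}^2
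+2\sum_{\lambda_k\le\mu^2}\norm{P_1\phi_k}^2 .
\]
The first sum is $o(\mu^n)$, and by (\ref{eq:weyl}) the second is at most $C\eta\mu^n$ for large $\mu$.
As $\eta$ is arbitrary, $N(U,\eps,\mu)=o(\mu^n)$.
\end{proof}

In the rest of this section the boundaries are strictly convex. We recall from \cite{MS} and
\cite[Chapter 24]{Ho} that each unit vector then determines a unique ray, and that the ray depends
continuously on the vector, locally uniformly in time. A ray that meets the interior has only transversal
reflections, finitely many in bounded time. We say that $p\in M$ is \emph{controlled} if every ray through $p$
meets $\Gamma_1$, that is, if $p\notin K$.

\begin{lemma}\label{lem:uniform}
If $p$ is controlled, then there are a neighborhood $V$ of $p$, a compact set $Q\subset\Gamma_1$ and $t_0>0$
such that every ray lying in $V$ at time $0$ meets $Q$ at some time in $[-t_0,t_0]$. In particular, the
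controlled points form an open set, and they are exposed.
\end{lemma}

\begin{proof}
Suppose that a ray meets $\Gamma_1$ at $z$. Then all nearby rays meet the boundary near $z$ at nearby times.
This is clear if the ray is transversal. If it is a boundary geodesic, then the nearby rays are close to the
boundary and almost tangent to it, and strict convexity makes them reach the boundary in a short time. The first
claim follows by compactness of the unit sphere at $p$. The last claim follows from Lemma \ref{lem:ae}.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $p\in M$ be controlled.
\begin{itemize}
\item[(i)] If $q_j\in\Omega$, $q_j\to p$ and $F(q_j)\to p'$, then $p'$ is controlled in $M'$.
\item[(ii)] If $p\in\Gamma_2$ and the induced metrics agree on $\Gamma_2$, then $p$ is controlled in $M'$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V$, $Q$ and $t_0$ be as in Lemma \ref{lem:uniform}.

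(i) Let $\xi$ be a unit vector at $q\in V\cap\Omega$. After replacing $\xi$ by $-\xi$ if necessary, its ray
leaves a point $z\in Q$ transversally and arrives at $(q,\xi)$ after a time $t_1\le t_0$. Choose a complex
valued $f\in C^1_0(\Gamma_1\times(0,\infty))$, supported near $(z,1)$, whose wave front set is the single
half-line of covectors at $(z,1)$ associated with this ray. By propagation and transversal reflection of
singularities \cite[Section 24.2]{Ho}, $v^f$ is singular along the ray, and thus at $(q,1+t_1)$ in the
codirection associated with $\xi$.

The first identity of Lemma \ref{lem:distances} extends to such $f$ by continuity. So $v'^f$ is singular at
$(F(q),1+t_1)$ in the codirection associated with $dF(\xi)$. This singularity propagates backward until it
meets $\supp f$, and it must do so because $v'^f$ vanishes for small $t$. Shrinking $\supp f$, we see that the
ray of $dF(\xi)$ was at $z$ a time $t_1$ earlier.

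Hence, for large $j$, every ray through $F(q_j)$ meets $Q$ within time $t_0$. Every ray through $p'$ is a limit
of such rays, and meets $Q$ as well.

(ii) In both manifolds the transversal rays through $p$ are parametrized by their tangential components
$\zeta\in T_p\p M$, $|\zeta|<1$. We repeat the above argument with the Neumann trace in place of the interior
values. As the Dirichlet trace vanishes on $\Gamma_2$, the Neumann trace is singular at $(p,1+t_1)$ in the
codirection associated with $\zeta$ if and only if the solution is singular along the corresponding ray.
Since the Neumann traces agree on $\Gamma_2$, all transversal rays of $M'$ through $p$ meet $Q$ within time $t_0$.
The boundary geodesics through $p$ are limits of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
By Lemma \ref{lem:uniform} the set $M\setminus K$ is open. So there is a path $\alpha:[0,1]\to M\setminus K$ from
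$\Gamma_2$ to $\Gamma_1$ that meets the boundary only at its endpoints. By Lemmas \ref{lem:transfer}(ii) and
\ref{lem:uniform}, the point $\alpha(0)$ is exposed in both manifolds. Theorem \ref{thm:wall}(i) gives
\[
s_0:=\sup\{s\le1:\alpha((0,s))\subset\Omega\}>0 .
\]
Suppose that $s_0<1$, and choose $s_j\uparrow s_0$ such that $F(\alpha(s_j))$ converges to a point $p'$. By Lemmas
\ref{lem:transfer}(i) and \ref{lem:uniform}, both $\alpha(s_0)$ and $p'$ are exposed. Then $\alpha(s_0)\in\Omega$
by Theorem \ref{thm:wall}(ii), which is a contradiction. Hence $\alpha(1)\in\Gamma_1\cap\overline\Omega$. The points
of $\Gamma_1$ are controlled in both manifolds by definition, so Theorem \ref{thm:wall}(iii) applies.
\end{proof}

\section{Examples}

In the first two examples
\[
M=(\R/10\Z)\times[0,1],\qquad g=\varrho(x)(dx^2+dy^2),
\]
where $\varrho\ge1$, and $\varrho=1$ outside finitely many short closed intervals that we call \emph{wells}. The sets
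$\Gamma_1$ and $\Gamma_2$ are small arcs around $x_1=(3,0)$ and $x_2=(5,0)$, at a positive distance from the wells.

The absolute value $\zeta$ of the momentum dual to $y$ is constant along a reflected unit speed geodesic, and
$\zeta\le1$ if the geodesic passes through a point where $\varrho=1$. Unfold the reflections, so that $y\in\R/2\Z$. If
$\zeta<1$, the geodesic winds around $M$, and in each turn $y$ changes by
$\pm\int_0^{10}\zeta(\varrho-\zeta^2)^{-1/2}dx$. This number is irrational for almost every $\zeta$, and then the
geodesic hits $\Gamma_1$. Thus almost every unit vector based outside the wells is visible.

\begin{example}
Suppose that $\varrho\not\equiv1$ and that there is no well in $[3,5]$. The only shortest path from $x_1$ to $x_2$ is
$[3,5]\times\{0\}$, and (A) holds however small $\Gamma_1$ is. The eigenfunctions $u(x)\sin(\pi my)$ are given by
\begin{equation}\label{eq:ode}
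-u''+(\pi^2m^2-\lambda\varrho)u=0 .
\end{equation}
For the lowest eigenvalue with a given $m$, the ratio $\lambda/(\pi m)^2$ tends to $1/\max\varrho<1$ as $m\to\infty$.
The corresponding eigenfunctions decay exponentially away from the wells. So (\ref{eq:HT}) fails by an exponential
factor, while the hypothesis of Theorem \ref{thm:rays} is satisfied.
\end{example}

\begin{example}\label{ex:wall}
A single well in $[3,5]$ can destroy uniqueness. Non-uniqueness as such is known \cite{Y}, and we include this
example only to show that (A) is sharp. It uses the identities for reversed words in $SL_2$ that go back to
Horowitz \cite{Hor}.

Consider two profiles on a cell of length one. The profile $a$ is the constant $1$. The profile $b$ is $1$ plus a
positive asymmetric bump inside the cell, as thin and as low as we like. Let $\varrho$ and $\varrho'$ be given on
$[0,10]$ by the words
\[
aab\;ba\;baa\;ab\qquad\text{and}\qquad aab\;ab\;baa\;ba .
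\]
An isometry between the two metrics would be a conformal or anticonformal automorphism of the flat cylinder, and
would give $\varrho'(x)=\varrho(\pm x+c)$. The minus sign is excluded by the asymmetry of the bump. The plus sign is
excluded because the successive distances between the bumps form the different cyclic sequences $(1,2,4,3)$ and
$(1,3,4,2)$.

Fix $m\ge1$ and $\lambda<0$. Let $X,Y\in SL_2(\R)$ be the transfer matrices of (\ref{eq:ode}) across $a$ and $b$,
acting on the row vector $(u,u')$. The transfer matrices from $3$ to $5$ and from $5$ to $13$ are
\[
R=YX,\quad S=YX^2(XY)X^2Y,\qquad R'=XY,\quad S'=YX^2(YX)X^2Y .
\]
Put $D:=XY-YX$. The matrices $D$, $XD$ and $YD$ have trace zero, and taking adjugates gives $XDX=YDY=D$. Hence
$S-S'=D$. Also $R^{-1}-R'^{-1}=R'-R=D$, because $\tr R=\tr R'$. Therefore
\[
R^{-1}-S=R'^{-1}-S' .
\]
The Cauchy data $c$ at $x=5$ of the periodic Green function with pole at $x=3$ are determined by
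$c(R^{-1}-S)=(0,-1)$. Moving the two points slightly multiplies this matrix by the same factors for $\varrho$ and
$\varrho'$. So the two Green functions agree near $(3,5)$ for all $m$ and $\lambda<0$. Summing over $m$ and taking
normal derivatives, we see that the Laplace transforms of $\Lambda_{\Gamma_1,\Gamma_2}$ and
$\Lambda'_{\Gamma_1,\Gamma_2}$ agree. Thus the manifolds have the same data.

In both manifolds almost every unit vector is visible near each point of the shortest paths from $x_1$ to $x_2$, except
for the points in one arbitrarily thin well. The set of all unit vectors that are not visible has arbitrarily small
measure.
\end{example}

\begin{example}
Let $\p M$ be strictly convex, and suppose that every ray through a point $y\in\p M$ meets $\p M$ at some other point.
Apply Lemma \ref{lem:uniform} with $\p M\setminus\{y\}$ in place of $\Gamma_1$. It shows that $M$ satisfies the
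hypothesis of Theorem \ref{thm:convex} when $\Gamma_1$ is the complement of a sufficiently small closed cap around $y$,
and $\overline\Gamma_2$ lies inside the cap. For instance, let $M$ be the Euclidean unit ball in which a small ball with
center $c\ne0$ has been replaced by an arbitrary Riemannian manifold, and let $y$ lie off the line through $0$ and $c$.
Of the two chords of a ray reflected at $y$, at least one misses the inclusion. So the condition holds whatever the
topology of the inclusion and the dynamics inside it.
\end{example}

\section*{Appendix}

We prove Lemma \ref{lem:uc}(ii). Fix an even function $\psi\in C_0^\infty(-1,1)$ that equals one on $[-3/4,3/4]$.
For a function $h$ of $t\in\R$, possibly depending also on $x$, write $h_\mu:=e^{-D_t^2/\mu}h$. This is the convolution of
$h$ with $(\mu/4\pi)^{1/2}e^{-\mu t^2/4}$. Let $\Box:=\p_t^2-\Delta_g$. We use the following estimate of Laurent and
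L\'eautaud.

\medskip
\noindent\emph{Let $\mathcal N$ be a Riemannian manifold without boundary, let $\omega\subset\mathcal N$ be open, and let
$d(z,\omega)<r$. There are open sets $Q_0\Subset\omega\times(-r,r)$ and $Q\Subset\mathcal N\times(-r,r)$, and a function
$\vartheta\in C_0^\infty(Q)$ equal to one near $(z,0)$, with the following property. For every $\kappa>0$ there are
$C,\beta,\kappa'>0$ such that
\begin{equation}\label{eq:LL}
\Big\|\psi_\mu\Big(\frac{D_t}{\beta\mu}\Big)(\vartheta_\mu W)\Big\|_{L^2}
\le Ce^{\kappa\mu}\big(\norm W_{H^1(Q_0)}+\norm{\Box W}_{L^2(Q)}\big)+Ce^{-\kappa'\mu}\norm W_{H^1}
\end{equation}
for all large $\mu$ and all compactly supported $W\in H^2(\mathcal N\times\R)$.}
\medskip

This is the dependence relation of \cite[Definition 4.4 and Theorem 4.7]{LL}, applied to the non-characteristic
hypersurfaces around a path from $\omega$ to $z$ that are constructed in \cite[Section 6.1]{LL}. We have weakened it by
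using the $L^2$ norm on the left, and by dropping the frequency cutoff from the observation term.

\begin{proof}[Proof of Lemma \ref{lem:uc}(ii)]
Let $w:=\cos(t\sqrt A)u$, and fix $r_1$ with $d(z,\Sigma)<r_1<r$. If $\Sigma\subset\Mi$, put $\mathcal N:=\Mi$,
$\omega:=\Sigma$ and $\tilde w:=w$.

If $\Sigma\subset\p M$, choose $y\in\Sigma$ with $d(y,z)<r_1$, taking $y=z$ when $z\in\Sigma$. Let $\Sigma_0\Subset\Sigma$ be
a small neighborhood of $y$. Attach a small exterior half ball $\omega$ to $M$ along $\Sigma_0$, extend the metric smoothly,
and put $\mathcal N:=\Mi\cup\Sigma_0\cup\omega$. In boundary normal coordinates $(x',x^n)$ define
\[
e:=-x^n\chi(x',x^n,t)\,\p_\nu w(x',t),
\]
where $\chi$ is a cutoff that equals one near $\overline\Sigma_0\times\{0\}\times[-r_1,r_1]$ and is compactly supported in a
thin collar over $\Sigma\times(-r,r)$. By hypothesis $e$ is exponentially small in $C^2$. The function $w-e$ has zero
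Cauchy data on $\Sigma_0\times(-r_1,r_1)$. Its extension $\tilde w$ by zero to $\omega$ is therefore locally in $H^2$.

In both cases $\Box\tilde w$ is negligible in $\mathcal N\times(-r_1,r_1)$, and $\tilde w$ and its first derivatives are
negligible in $\omega\times(-r_1,r_1)$. We apply (\ref{eq:LL}), with $r_1$ in place of $r$, to the product $W$ of $\tilde w$
and a cutoff that equals one on $Q_0\cup Q$. The bracket on the right is $O(e^{-c\mu})$, and $\norm W_{H^1}\le e^{o(\mu)}$.
Taking $\kappa=c/2$, we see that the left side of (\ref{eq:LL}) is exponentially small.

Let $\delta<\beta/4$. The function $1-\psi_\mu$ is exponentially small on $[-1/2,1/2]$. By (\ref{eq:filter}), the product
$\hat k_\delta(\tau)\big(1-\psi_\mu(\tau/(\beta\mu))\big)$ is then exponentially small in $L^2(\R)$. Plancherel's formula shows
that
\[
\int_\R k_\delta(t)\,(\vartheta_\mu W)(x,t)\,dt
\]
is exponentially small in $L^2(\mathcal N)$. Finally, choose a neighborhood $V$ of $z$ in $M$ and $\eta>0$ such that
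$\vartheta=1$ on $V\times(-2\eta,2\eta)$. On $V\times(-\eta,\eta)$ the difference $\vartheta_\mu W-w$ is exponentially small,
and for $|t|\ge\eta$ so is $k_\delta$. Hence the last integral differs from $\Theta_\delta u=\int k_\delta w\,dt$ by a
function that is negligible in $V$. This proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR} C. Bardos, G. Lebeau and J. Rauch, Sharp sufficient conditions for the observation, control, and
stabilization of waves from the boundary, \emph{SIAM J. Control Optim.} {\bf 30} (1992), 1024--1065.

\bibitem{Be} M. Belishev, An approach to multidimensional inverse problems for the wave equation,
\emph{Dokl. Akad. Nauk SSSR} {\bf 297} (1987), 524--527.

\bibitem{BeKu} M. Belishev and Y. Kurylev, To the reconstruction of a Riemannian manifold via its spectral data
(BC-method), \emph{Comm. Partial Differential Equations} {\bf 17} (1992), 767--804.

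\bibitem{BKL} R. Bosi, Y. Kurylev and M. Lassas, Stability of the unique continuation for the wave operator via
Tataru inequality and applications, \emph{J. Differential Equations} {\bf 260} (2016), 6451--6492.

\bibitem{DKN} T. Daud\'e, N. Kamran and F. Nicoleau, Non-uniqueness results for the anisotropic Calder\'on problem
with data measured on disjoint sets, \emph{Ann. Inst. Fourier} {\bf 69} (2019), 119--170.

\bibitem{GL} P. G\'erard and \'E. Leichtnam, Ergodic properties of eigenfunctions for the Dirichlet problem,
\emph{Duke Math. J.} {\bf 71} (1993), 559--607.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{Hor} R. Horowitz, Characters of free groups represented in the two-dimensional special linear group,
\emph{Comm. Pure Appl. Math.} {\bf 25} (1972), 635--649.

\bibitem{IUY} O. Imanuvilov, G. Uhlmann and M. Yamamoto, Inverse boundary value problem by measuring Dirichlet data
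and Neumann data on disjoint sets, \emph{Inverse Problems} {\bf 27} (2011), 085007.

\bibitem{KaKu} A. Katchalov and Y. Kurylev, Multidimensional inverse problem with incomplete boundary spectral data,
\emph{Comm. Partial Differential Equations} {\bf 23} (1998), 55--95.

\bibitem{KKL} A. Katchalov, Y. Kurylev and M. Lassas, \emph{Inverse Boundary Spectral Problems},
Chapman \& Hall/CRC, 2001.

\bibitem{KKLO} Y. Kian, Y. Kurylev, M. Lassas and L. Oksanen, Unique recovery of lower order coefficients for
hyperbolic equations from data on disjoint sets, \emph{J. Differential Equations} {\bf 267} (2019), 2210--2238.

\bibitem{LLSSZ} M. Lassas, B. Liu, T. Saksala, A. Shedlock and Z. Zhao, A hyperbolic inverse problem for lower order
terms on a closed manifold with disjoint data, arXiv:2509.19008.

\bibitem{LNOY} M. Lassas, M. Nursultanov, L. Oksanen and L. Ylinen, Disjoint data inverse problem on manifolds with
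quantum chaos bounds, arXiv:2303.13342.

\bibitem{LO10} M. Lassas and L. Oksanen, Inverse problem for wave equation with sources and observations on disjoint
sets, \emph{Inverse Problems} {\bf 26} (2010), 085012; arXiv:1001.4940.

\bibitem{LO14} M. Lassas and L. Oksanen, Inverse problem for the Riemannian wave equation with Dirichlet data and
Neumann data on disjoint sets, \emph{Duke Math. J.} {\bf 163} (2014), 1071--1103.

\bibitem{LL} C. Laurent and M. L\'eautaud, Quantitative unique continuation for operators with partially analytic
coefficients. Application to approximate control for waves, \emph{J. Eur. Math. Soc.} {\bf 21} (2019), 957--1069.

\bibitem{MS} R. Melrose and J. Sj\"ostrand, Singularities of boundary value problems I, II,
\emph{Comm. Pure Appl. Math.} {\bf 31} (1978), 593--617, and {\bf 35} (1982), 129--168.

\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's
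theorem, \emph{Comm. Partial Differential Equations} {\bf 20} (1995), 855--884.

\bibitem{Y} L. Ylinen, Uniqueness and nonuniqueness in the disjoint data inverse problem: a sharp spectral threshold,
arXiv:2610.00871.

\end{thebibliography}

\end{document}
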